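\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}

\newcommand{\git}{/\!\!/}
\newcommand{\CC}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sP}{\mathscr P}
\newcommand{\sR}{\mathscr R}
\newcommand{\sU}{\mathscr U}
\newcommand{\sY}{\mathscr Y}
\newcommand{\Vs}{V^{\mathrm s}(\theta)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\title{Boundedness of principal bundles on curves via covariants}
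\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a reductive group act on an affine scheme $V$. Chang, Guo, Li, Li and Zhou
proved that the principal bundles on a family of twisted curves whose associated
$V$-bundle has a generically stable section form a bounded set, once the degrees
of two associated line bundles are fixed. We give a short proof of their theorem
in its full generality. Finitely many invariant functions on $V\times W$ bound
the degrees of all line subsheaves of the vector bundle associated to a
representation $W$, and boundedness then follows from Serre duality. The proof
uses no parabolic reductions and no semistable bundles, and it applies directly
to disconnected groups and to nodal twisted curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Overview}
The ground field is $\CC$. Reductive groups may be disconnected.

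Let $G$ be a reductive group acting on an affine scheme $V$ of finite type, and
let $\theta$ be a character of $G$. A point $x\in V(\CC)$ is \emph{stable} if its
stabilizer is finite and there are $m\geq1$ and $f\in\CC[V]$ such that
\begin{equation}\label{eq:stable}
 f\circ\gamma=\theta(\gamma)^m f\ \text{ for all }\gamma\in G,\qquad
 f(x)\neq0,\qquad Gx\text{ is closed in }V_f.
\end{equation}
The stable points form an open subscheme $\Vs$. For a principal bundle $\sP$ we
write $\sP(V)$ for the associated bundle with fiber $V$, and $\sL_\chi$ for the
line bundle associated to a character $\chi$. A section of $\sP(V)$ over a curve
is \emph{generically stable} if it maps every generic point into $\sP(\Vs)$. A
bundle with such a section is a quasimap in the sense of \cite{CKM}, and the
main issue in bounding quasimaps is to bound the bundle. In its simplest form,
the theorem of Chang, Guo, Li, Li and Zhou reads as follows.

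\begin{theo}[{Simplified version, \cite[Theorem~1.1]{bdd}}]\label{thm:simple}
Fix a connected smooth projective curve and an integer $d$. The principal
$G$-bundles $\sP$ on this curve for which $\deg\sL_\theta=d$ and $\sP(V)$ has a
generically stable section form a bounded set.
\end{theo}

The application to the LG-quasimaps of \cite{GLSM} needs a larger group and a
varying curve. Let $\Gamma$ be a reductive group acting on $V$, let
$\epsilon,\vartheta$ be characters of $\Gamma$, and put
\[
 G=\ker\epsilon,\qquad \theta=\vartheta|_G .
\]
The locus $\Vs$ is still defined using $G$. It is $\Gamma$-invariant, because
conjugation by $\Gamma$ preserves $G$ and $\theta$. Let $\pi:\sC\to S$ be a
family of $n$-pointed twisted curves of genus $g$ \cite[Section~4]{AV}, with $S$
a scheme of finite type. The nodes need not be balanced.

\begin{theo}[{\cite[Theorem~1.2]{bdd}}]\label{thm:main}
Fix $d\geq0$. Consider the principal $\Gamma$-bundles $\sP$ on the fibers
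$\sC_s$, $s\in S(\CC)$, such that
\begin{itemize}
\item $\sP(V)$ has a generically stable section, and
\item $|\deg\sL_\vartheta|\leq d$ and $|\deg\sL_\epsilon|\leq d$ on every
irreducible component of $\sC_s$.
\end{itemize}
These bundles form a bounded set.
\end{theo}

Boundedness is recalled in Definition~\ref{def:bounded}. In \cite{bdd} the
character $\epsilon$ is surjective and the two degrees are prescribed integers
$d_1,d_2$; that statement follows by taking $d=\max(|d_1|,|d_2|)$.
Theorem~\ref{thm:simple} follows by taking $\epsilon$ trivial.

Ciocan-Fontanine, Kim and Maulik \cite[Section~3.2]{CKM} bounded quasimaps from
a fixed nodal curve when the degrees of all characters are fixed. Related
results are in \cite{FJR} and \cite[Section~9]{GSW}. The proof of
Theorem~\ref{thm:main} in \cite{bdd} bounds the degree of the canonical
parabolic reduction of $\sP$. It combines root system computations, variation of
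GIT and the Hilbert--Mumford criterion with two substantial theorems: the
boundedness of semistable principal bundles, in a relative form adapted from
\cite{HN}, and the theorem of Ramanan and Ramanathan \cite{RR} on semistability
of associated bundles. Disconnected groups and twisted curves are then reached
through coverings and descent.

The proof given here needs none of these steps. It rests on Hilbert's finiteness
theorem, on the separation of closed orbits by invariants, and on Serre duality
for curves. The point is to let the group act on $V\times W$ for a
representation $W$, and to evaluate the semi-invariants of this action,
classically called covariants, on the given section together with an arbitrary
line subsheaf of $\sP(W)$.

The ingredients have precedents. That an invariant which is generically nonzero
yields a degree inequality is used in \cite{RR} (see also
\cite[Proposition~2.2.3]{Sch}) and in \cite[Lemma~3.2.1]{CKM}.
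Lemma~\ref{lem:covariants} is an affine form of the principle that points lying
over stable points are stable \cite[Proposition~2.18]{GIT}, \cite{Rei}. Schmitt
\cite{Sch} studies stability on a product, by means of instability flags, in his
boundedness theorem for decorated sheaves. Section~\ref{sec:preparation} adapts
standard techniques: the usual argument for global generation on a curve
\cite[Lemma~5.2]{New}, generating sheaves \cite{OS}, and the approximation of a
classifying stack by a free quotient of an open subset of a representation
\cite{Tot}.

\subsection{An example}
The method can be seen on binary cubics. Let $W=\CC^2$ and $G=GL(W)$, let $V$ be
the space of cubic forms on $W$, and let $\theta=\det^{-1}$. The stable cubics
are those with three distinct roots. Consider the two functions
\[
 h_1(x,w)=x(w),\qquad
 h_2(x,w)=\det\Big(\frac{\partial^2x}{\partial w_i\partial w_j}(w)\Big)
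\]
on $V\times W$. They have degrees $3$ and $2$ in $w$, and they transform by the
characters $1$ and $\theta^2$. A stable cubic is $w_1^3+w_2^3$ in suitable
coordinates, with Hessian $36w_1w_2$. So $h_1$ and $h_2$ have no common zero
with $x$ stable and $w\neq0$.

A quasimap of degree $d$ from a smooth projective curve is a rank two bundle
$\sE$ of degree $-d$ with a generically stable cubic form $\sigma$. Let
$\sM\subset\sE$ be any line subsheaf. Restricting $\sigma$ and its Hessian to
$\sM$ gives homomorphisms
\[
 \sM^{3}\longrightarrow\mathcal O,\qquad
 \sM^{2}\longrightarrow(\det\sE)^{-2},
\]
and at least one of them is nonzero. Therefore $\deg\sM\leq\max(0,d)$. Vector
bundles of fixed rank and degree whose line subsheaves have degrees bounded
above form a bounded set, so this proves Theorem~\ref{thm:simple} in the
example.

In general, Hilbert's theorem supplies the functions $h_i$.
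Section~\ref{sec:preparation} shows that a bound on line subsheaves is enough to
bound principal bundles on twisted curves. Section~\ref{sec:main-proof} states
the general degree estimate and deduces Theorem~\ref{thm:main}.
Section~\ref{sec:key}, which can be read on its own, proves the estimate.

\section{Preparation on bundles over twisted curves}\label{sec:preparation}

Let $\pi:\sC\to S$ be as above, and let $\bG$ be a reductive group.

\begin{definition}\label{def:bounded}
A set $\mathfrak S$ of principal $\bG$-bundles on the fibers $\sC_s$,
$s\in S(\CC)$, is bounded if there are an $S$-scheme $T$ of finite type and a
principal $\bG$-bundle on $\sC_T=\sC\times_ST$ with the following property:
each member of $\mathfrak S$ on $\sC_s$ is isomorphic to the restriction of this
bundle to the fiber over some $t\in T(\CC)$ above $s$.
\end{definition}

In proving boundedness we may thus replace $S$ by any scheme of finite type that
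surjects onto it.

We use the following standard facts of invariant theory
\cite[Chapter~1, \S\S1--2]{GIT}. Let $\bG$ act on an affine scheme $X$ of finite
type. Then $X$ has an equivariant closed embedding into a representation. The
algebra $\CC[X]^{\bG}$ is finitely generated, and we write $X\git\bG$ for its
spectrum. Given two disjoint closed invariant subsets of $X$, some invariant
takes the value $0$ on the first and $1$ on the second. Finally, if
$\bG\subset GL(W)$ is a closed subgroup, then $GL(W)\git\bG$ is the coset space,
so $GL(W)\to GL(W)\git\bG$ is a principal $\bG$-bundle.

We also recall the basic properties of twisted curves \cite{AV}. The stack $\sC$
is Deligne--Mumford, and proper and flat over $S$. The map $q:\sC\to C$ to the
coarse curve is an isomorphism away from the nodes and markings. Locally $q_*$
takes invariants under a finite group, so on coherent sheaves it is exact,
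preserves flatness over $S$, and commutes with base change on $S$. At a closed
point $p$, a fiber over an algebraically closed field $K$ has the \'etale local
form
\begin{equation}\label{eq:local}
 [\Spec K[z_1]/\mu_l]\quad\text{or}\quad
 [\Spec(K[z_1,z_2]/(z_1z_2))/\mu_l],
\end{equation}
where $\zeta\in\mu_l=\Aut(p)$ multiplies $z_1$ by $\zeta$ and $z_2$ by
$\zeta^k$, for some $k\geq1$ prime to $l$.

Let $\sD$ be a connected smooth twisted curve, with canonical bundle
$\omega_\sD$. Line bundles on $\sD$ have rational degrees, and a line bundle with
a nonzero section has nonnegative degree. If $Z$ is a reduced divisor containing
all stacky points, then $\deg\omega_\sD(Z)=2g(\sD)-2+\#Z$. For a vector bundle
$\sE$ on $\sD$, Serre duality reads
$H^1(\sD,\sE)^\vee\cong H^0(\sD,\sE^\vee\otimes\omega_\sD)$. It is the usual
duality on the coarse curve $D$, because
$q_*(\sE^\vee\otimes\omega_\sD)\cong(q_*\sE)^\vee\otimes\omega_D$.

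For a vector bundle $\sE$ on a fiber $\sC_s$, put
\[
 \lambda(\sE)=\sup\{\deg\sM\mid \Hom(\sM,\sE|_\sD)\neq0\},
\]
where $\sD$ runs over the connected components of the normalization of $\sC_s$
and $\sM$ runs over the line bundles on $\sD$.

\begin{prop}\label{prop:criterion}
Let $\bG\subset SL(W)$ be a closed reductive subgroup and let $B\geq0$. The
principal $\bG$-bundles $\sP$ on the fibers of $\pi$ with
$\lambda(\sP(W)^\vee)\leq B$ form a bounded set.
\end{prop}

We will show that all the bundles $\sP(W)$ are quotients of a single vector
bundle, and then parametrize the quotients. First we need a polarization.

\begin{lemm}\label{lem:polarization}
After a surjective base change of finite type, there is a line bundle $\sA$ on
$\sC$ such that, on every geometric fiber,
\begin{enumerate}
\item $\sA$ has positive degree on each irreducible component, and
\item $\Aut(p)$ acts faithfully on $\sA|_p$ for each closed point $p$.
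\end{enumerate}
\end{lemm}

\begin{proof}
Consider first a single geometric fiber. In \eqref{eq:local}, take the function
$z_1$ at a smooth point and $z_1^k+z_2$ at a node. It is a nonzerodivisor, it
vanishes only at $p$, and $\mu_l$ acts on it by a faithful character. It
therefore defines an effective Cartier divisor $D_p$ supported at $p$, with
$\Aut(p)$ acting faithfully on $\mathcal O(D_p)|_p$. Take
$\sA=\mathcal O(\sum D_p)$, summing over a finite set that contains all stacky
points and meets every component.

Apply this over the algebraic closure of the residue field of a generic point
$\eta$ of $S$. The resulting line bundle spreads out to $\sC_{S'}$, for an
integral $S$-scheme $S'$ of finite type whose generic point maps to $\eta$. Both
conditions are open on $S'$. Indeed, (1) says that a power of $\sA$ descends to
an ample bundle on the coarse curve. For (2), the nonidentity automorphisms
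acting trivially on $\sA$ form a closed substack of the inertia stack, which is
proper over $S'$. So after shrinking $S'$ both conditions hold everywhere. The
image of $S'$ contains a neighborhood of $\eta$, and we conclude by Noetherian
induction on $S$.
\end{proof}

\begin{lemm}\label{lem:generation}
Suppose that $\sC$ carries a line bundle $\sA$ as in
Lemma~\ref{lem:polarization}. Given $r\geq1$ and $B\geq0$, there is a vector
bundle $\sF$ on $\sC$ such that every rank $r$ vector bundle $\sE$ on a fiber
$\sC_s$ with $\lambda(\sE^\vee)\leq B$ is a quotient of $\sF_s$.
\end{lemm}

\begin{proof}
Since $S$ is of finite type, there is an upper bound $\delta$ for the number of
nodes of a fiber, and a common multiple $e$ of the orders of all the groups
$\Aut(p)$. Then $\sA$ has degree at least $1/e$ on each component of each fiber.
Put $c=2g+n+2\delta$, fix an integer $m>e(B+c)$, and set
\[
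 \sF'=\bigoplus_{j=m}^{m+e-1}(\sA^{-j})^{\oplus r},\qquad \sF=\sF'\oplus\sF'.
\]

Let $\sE$ be as in the statement and let $p$ be a closed point of $\sC_s$. Let
$Z\subset\sC_s$ be the reduced substack consisting of $p$, the nodes and the
markings. Let $\nu$ be the normalization map and $\widetilde Z$ the reduced
preimage of $Z$. Since $Z$ contains the nodes, its ideal sheaf is
$I_Z=\nu_*\mathcal O(-\widetilde Z)$. Serre duality on the components $\sD$ of
the normalization gives
\[
 H^1(\sC_s,\sE\otimes\sA^j\otimes I_Z)^\vee\cong
 \bigoplus_\sD\Hom\big(\sA^j|_\sD\otimes\omega_\sD(\widetilde Z)^{-1},\,
 \sE^\vee|_\sD\big).
\]
For $j\geq m$, the line bundles on the right have degree at least $j/e-c>B$, so
this group vanishes. Hence sections of $\sE\otimes\sA^j$ over $Z$ extend to
$\sC_s$. In particular, every $\Aut(p)$-equivariant linear map
$\sA^{-j}|_p\to\sE|_p$ extends to a homomorphism $\sA_s^{-j}\to\sE$.

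The representation $\sE|_p$ of the cyclic group $\Aut(p)$ is a sum of $r$
characters. By faithfulness, each of them occurs among the $\sA^{-j}|_p$ with
$m\leq j<m+e$. So the homomorphisms that are surjective at $p$ form a nonempty
Zariski open subset of the vector space $\Hom(\sF'_s,\sE)$. Any finite number of
these open subsets have a common point. Choose $u_1:\sF'_s\to\sE$ surjective at
one point of each component, and hence outside a finite set. Choose
$u_2:\sF'_s\to\sE$ surjective on that finite set. Then $(u_1,u_2):\sF_s\to\sE$ is
surjective.
\end{proof}

\begin{lemm}\label{lem:quotients}
Let $\bG\subset SL(W)$ be a closed reductive subgroup and let $\sF$ be a vector
bundle of rank $N$ on $\sC$. The principal $\bG$-bundles $\sP$ on the fibers
$\sC_s$ such that $\sP(W)$ is a quotient of $\sF_s$ form a bounded set.
\end{lemm}

\begin{proof}
Put $r=\dim W$; we may assume $N\geq r$. The groups $\bG$ and $GL_N$ have
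commuting actions on $X=\Hom(\CC^N,W)$. The set $U\subset X$ of surjections is
the union of the open sets $X_\Delta$, where $\Delta$ runs over the
$r\times r$ minors. These minors are $\bG$-invariant. If $u'$ is the square
block of $u$ with determinant $\Delta$ and $u''$ is the remaining block, then
$u\mapsto(u',(u')^{-1}u'')$ identifies $X_\Delta$ with
$GL(W)\times\mathbb A^{r(N-r)}$, where $\bG$ acts on the first factor only.
Hence $U$ is a principal $\bG$-bundle over the open subset
$Y=\bigcup_\Delta(X\git\bG)_\Delta$ of $X\git\bG$. Embed $X\git\bG$
equivariantly into a representation $R$ of $GL_N$. Twisting $U\to Y\subset R$ by
the frame bundle of $\sF$, we obtain
\[
 \sU\longrightarrow\sY\subset\sR .
\]
Here $\sR$ is a vector bundle on $\sC$, the substack $\sY$ is locally closed in
its total space, and $\sU\to\sY$ is a principal $\bG$-bundle. Over $\sC$, the
stack $\sU$ parametrizes surjections $\sF\to W\otimes\mathcal O$.

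The pullback of $\sP(W)$ to $\sP$ is canonically trivial. So a surjection
$\sF_s\to\sP(W)$ gives an equivariant map $\sP\to\sU$. This map descends to a
section $\tau\in H^0(\sC_s,\sR_s)$ with values in $\sY$, and
$\sP\cong\tau^*\sU$. It remains to put all such sections into one family.

After stratifying $S$, we may assume that it is integral and that
$h^0(\sC_s,\sR_s)$ is constant. By Grauert's theorem \cite[\S5]{Mum} applied to
$q_*\sR$, the sheaf $\pi_*\sR$ is then a vector bundle with fibers
$H^0(\sC_s,\sR_s)$. Let $T'$ be its total space and $\tau':\sC_{T'}\to\sR$ the
tautological section. The points of $T'$ whose whole fiber is mapped into $\sY$
form the complement of the image of $(\tau')^{-1}(\sR\setminus\sY)$. By
Chevalley's theorem this is a finite union of locally closed subsets. Let $T$ be
their disjoint union, with the reduced structure. The stack $\sC_T$ is reduced,
being flat over $T$ with reduced fibers, so $\sC_T\to\sR$ factors through $\sY$.
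The pullback of $\sU$ to $\sC_T$ is the required family.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Make the base change of Lemma~\ref{lem:polarization}. Apply
Lemma~\ref{lem:generation} with $r=\dim W$, and then Lemma~\ref{lem:quotients}
to the resulting bundle $\sF$.
\end{proof}

\section{The boundedness of bundles with a generically stable section}
\label{sec:main-proof}

Let $\Gamma,V,\vartheta,\epsilon$ be as in Theorem~\ref{thm:main}. Stability
enters only through the following estimate, whose proof occupies
Section~\ref{sec:key}.

\begin{lemm}\label{lem:key}
For each finite-dimensional representation $W$ of $\Gamma$ there is a constant
$\kappa(W)\geq0$, depending only on $\Gamma,V,\vartheta,\epsilon$ and $W$, with
the following property. Let $\sP$ be a principal $\Gamma$-bundle on a connected
smooth twisted curve $\sD$. Suppose that $\sP(V)$ has a generically stable
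section, and that $|\deg\sL_\vartheta|\leq d$ and $|\deg\sL_\epsilon|\leq d$.
Then every line bundle $\sM$ with a nonzero homomorphism $\sM\to\sP(W)$ satisfies
\[
 \deg\sM\leq\kappa(W)\,d .
\]
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a faithful representation $W_0$ of $\Gamma$ and put
$W=W_0\oplus(\det W_0)^\vee$, so that $\Gamma$ is a closed subgroup of $SL(W)$.
Let $\sP$ be a bundle on $\sC_s$ as in the theorem. Its pullback to each
component of the normalization of $\sC_s$ satisfies the hypotheses of
Lemma~\ref{lem:key}. Applying that lemma to $W^\vee$, we get
\[
 \lambda(\sP(W)^\vee)\leq\kappa(W^\vee)\,d .
\]
The right side is independent of $s$ and $\sP$, so
Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Proof for Lemma~\ref{lem:key}}\label{sec:key}

We first find the functions that replace the cubic form and its Hessian.

\begin{lemm}\label{lem:covariants}
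There are finitely many functions $h_i\in\CC[V\times W]$ and integers
$a_i\geq1$, $b_i$, $c_i$ such that
\begin{enumerate}
\item $h_i(x,w)$ is homogeneous of degree $a_i$ in $w$;
\item $h_i\circ\gamma=\vartheta(\gamma)^{b_i}\epsilon(\gamma)^{c_i}h_i$ for all
$\gamma\in\Gamma$;
\item if $x\in V(\CC)$ is stable and $w\in W$ is nonzero, then $h_i(x,w)\neq0$
for some $i$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $H=\ker\vartheta\cap\ker\epsilon=\ker\theta\subset G$. This group is normal
in $\Gamma$, hence reductive, so $\CC[V\times W]^H$ is finitely generated. The
algebra is graded by the degree in $w$, and $\Gamma/H$ acts on each graded piece.
The pair $(\vartheta,\epsilon)$ embeds $\Gamma/H$ as a closed subgroup of
$\mathbb G_m^2$. Thus $\Gamma/H$ is diagonalizable, and all its characters have
the form $\vartheta^b\epsilon^c$. We can therefore choose finitely many
generators of $\CC[V\times W]^H$, each homogeneous in $w$ and transforming by
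such a character. Let the $h_i$ be the generators of positive degree in $w$.
Then (1) and (2) hold.

Let $x$ be stable, with $f$ as in \eqref{eq:stable}. The orbit map $G\to V_f$ of
$x$ is finite, since the stabilizer is finite and the orbit is closed. Its
restriction to $H$ is also finite and factors through $\{f=f(x)\}$, which is
closed in $V$. Hence $H\to V$, $\gamma\mapsto\gamma x$, is proper. As the
projection $V\times W\to V$ is separated, the map
\[
 H\longrightarrow V\times W,\qquad\gamma\longmapsto(\gamma x,\gamma w)
\]
is proper as well, for any $w\in W$. So the $H$-orbit of $(x,w)$ is closed.

If $w\neq0$, this orbit is disjoint from the closed invariant set
$V\times\{0\}$. Some $H$-invariant, and therefore one of our generators, then
takes different values at $(x,w)$ and $(x,0)$. This generator must have positive
degree in $w$, so it is one of the $h_i$, and $h_i(x,w)\neq h_i(x,0)=0$.
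\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\kappa(W)\geq0$ be an upper bound for the finitely many numbers
$(|b_i|+|c_i|)/a_i$. Let $\sigma$ be a generically stable section of $\sP(V)$,
and let $\phi:\sM\to\sP(W)$ be nonzero. By Lemma~\ref{lem:covariants}(2), each
$h_i$ induces a morphism
\[
 \sP(V)\times_\sD\sP(W)\longrightarrow
 \sL_\vartheta^{b_i}\otimes\sL_\epsilon^{c_i}
\]
over $\sD$. Substitute $\sigma$ in the first argument and $\phi$ in the second.
By (1) the result is homogeneous of degree $a_i$ on $\sM$, so it is a
homomorphism of line bundles
\[
 h_i(\sigma,\phi):\sM^{a_i}\longrightarrow
 \sL_\vartheta^{b_i}\otimes\sL_\epsilon^{c_i}.
\]
At a general closed point of $\sD$, the value of $\sigma$ is stable and $\phi$
does not vanish. By (3), some $h_i(\sigma,\phi)$ is nonzero at that point. For
this $i$,
\[
 \deg\sM\leq\frac{b_i\deg\sL_\vartheta+c_i\deg\sL_\epsilon}{a_i}
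 \leq\kappa(W)\,d. \qedhere
\]
\end{proof}

\begin{thebibliography}{CGL$^+$23b}

\bibitem[AV02]{AV}
D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps},
J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem[CGL$^+$23a]{bdd}
H.-L.~Chang, S.~Guo, J.~Li, W.-P.~Li and Y.~Zhou, \emph{A boundedness theorem
for principal bundles on curves}, arXiv:2312.11197.

\bibitem[CGL$^+$23b]{GLSM}
H.-L.~Chang, S.~Guo, J.~Li, W.-P.~Li and Y.~Zhou, \emph{Stability conditions in
the mathematical Gauged Linear Sigma Model}, arXiv:2312.11174.

\bibitem[CKM14]{CKM}
I.~Ciocan-Fontanine, B.~Kim and D.~Maulik, \emph{Stable quasimaps to GIT
quotients}, J. Geom. Phys. \textbf{75} (2014), 17--47.

\bibitem[FJR18]{FJR}
H.~Fan, T.~Jarvis and Y.~Ruan, \emph{A mathematical theory of the gauged linear
sigma model}, Geom. Topol. \textbf{22} (2018), 235--303.

\bibitem[GSW16]{GSW}
E.~Gonz\'alez, P.~Solis and C.~Woodward, \emph{Properness for scaled gauged
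maps}, arXiv:1606.01383.

\bibitem[HN01]{HN}
Y.~I.~Holla and M.~S.~Narasimhan, \emph{A generalisation of Nagata's theorem on
ruled surfaces}, Compositio Math. \textbf{127} (2001), 321--332.

\bibitem[MFK94]{GIT}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory},
3rd ed., Springer, 1994.

\bibitem[Mum70]{Mum}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[New78]{New}
P.~E.~Newstead, \emph{Introduction to moduli problems and orbit spaces},
Tata Institute of Fundamental Research, 1978.

\bibitem[OS03]{OS}
M.~Olsson and J.~Starr, \emph{Quot functors for Deligne--Mumford stacks},
Comm. Algebra \textbf{31} (2003), 4069--4096.

\bibitem[Rei89]{Rei}
Z.~Reichstein, \emph{Stability and equivariant maps},
Invent. Math. \textbf{96} (1989), 349--383.

\bibitem[RR84]{RR}
S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag},
T\^ohoku Math. J. \textbf{36} (1984), 269--291.

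\bibitem[Sch04]{Sch}
A.~H.~W.~Schmitt, \emph{Global boundedness for decorated sheaves},
Int. Math. Res. Not. (2004); numbering as in arXiv:math/0405418.

\bibitem[Tot99]{Tot}
B.~Totaro, \emph{The Chow ring of a classifying space}, in Algebraic $K$-theory,
Proc. Sympos. Pure Math. \textbf{67}, Amer. Math. Soc., 1999, 249--281.

\end{thebibliography}

\end{document}
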